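\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mo}{\mathcal{O}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\mv}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\hX}{\widehat{X}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
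\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}
\title[Threefolds with birational Albanese map]{Threefolds with birational Albanese map and no uniruled divisors satisfy $K^3\geq 24\chi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex projective variety with canonical singularities and no uniruled divisors. Suppose that $X$ maps birationally onto a subvariety of an abelian variety, or of any projective manifold with nef cotangent bundle. We show that $c_2(X)\leq K_X^2$ against every product of nef divisors. As a consequence, a threefold of general type with birational Albanese map satisfies $\vol\geq 24\chi(\omega)+q-4$, provided its canonical model contains no uniruled surface. The constant $24$ is optimal. The Albanese map may ramify and may contract divisors to curves or to points.
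\end{abstract}
\maketitle

\section*{Introduction}
Holomorphic one-forms on a projective variety force its canonical volume to be large compared with its holomorphic Euler characteristic. The basic example is the Severi inequality $K_S^2\geq 4\chi(\mo_S)$ for minimal surfaces of maximal Albanese dimension, proved by Manetti when $K_S$ is ample (\cite{Man03}) and by Pardini in general (\cite{Par05}). For a smooth variety $V$ of dimension $n$ and of maximal Albanese dimension it becomes $\vol(V)\geq 2\,n!\,\chi(\omega_V)$ (\cite{Bar15, Zha14}). Double covers of abelian varieties attain this bound.

A larger constant should hold when the Albanese map is birational onto its image. Under this assumption Barja, Pardini and Stoppino proved that
\[
\vol(V)\geq \tfrac52\, n!\,\chi(\omega_V)
\]
(\cite[Corollary~6.12]{BPS20}). Smooth ample divisors in abelian varieties have $\vol(V)=(n+1)!\,\chi(\omega_V)$, and the problem is whether $(n+1)!$ is the correct constant (cf.~\cite[Question~7.13]{BPS20}). For surfaces the inequality $K_S^2\geq 6\chi(\mo_S)$ is a conjecture of Reid (\cite{Rei79}). After partial results in \cite{Cat84, MLP11}, it has recently been proved by Du and Ling (\cite{DL26}).

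For threefolds the bound of \cite{BPS20} gives the constant $15$, while the expected one is $24$. We obtain the expected constant when the canonical model has no uniruled divisors.

\begin{thm}\label{thm: main}
Let $V$ be a smooth projective threefold of general type whose Albanese map is birational onto its image. If the canonical model of $V$ contains no uniruled surface, then
\[
\vol(V)\geq 24\chi(\omega_V)+q(V)-4.
\]
\end{thm}

Here $q(V)\geq 4$, and equality holds for smooth ample divisors in abelian fourfolds. The canonical model need not be Gorenstein, the Albanese image need not be normal, and the Albanese map may contract divisors to curves or to points. The theorem does not solve the whole problem: we do not treat canonical models containing uniruled surfaces, nor do we obtain the constant $(n+1)!$ for $n\geq 4$ (see Remark~\ref{rmk: limits}).

By Noether's formula, Reid's inequality can be written as $c_2\leq c_1^2$. In this form we extend it to every dimension and to more general targets. Theorem~\ref{thm: main} will be deduced from a refinement of this extension.

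\begin{thm}\label{thm: segre}
Let $X$ be a projective variety of dimension $n\geq 2$ with canonical singularities, containing no uniruled prime divisor. Let $M$ be a smooth projective variety with nef cotangent bundle, and $a\colon X\rightarrow M$ a morphism which is birational onto its image. Then
\[
c_2(X)\cdot N_1\cdots N_{n-2}\leq K_X^2\cdot N_1\cdots N_{n-2}
\]
for all nef $\mathbb{Q}$-Cartier divisors $N_1,\dots,N_{n-2}$ on $X$.
\end{thm}

If $X$ is smooth and $a$ is an immersion, this is the classical positivity of the second Segre class of a nef vector bundle. In general $\Omega_X$ is not nef, and the difficulty lies along the divisors where $a$ is not an immersion.

Let us describe the proof. We cut out a general complete intersection surface $S\subset X$ and study the sheaf of $k$-jets of $X$ along $S$. The leading term of its Euler characteristic is $(K_X^2-c_2(X))\cdot S$ times $k^{n+2}/(n+2)!$. We filter this sheaf by the powers of the ideal of the fibre product $S\times_MX$. The graded pieces consist of a part coming from $\Omega_M$, which contributes nonnegatively, and a torsion part. Since $a$ is birational, the torsion is supported on a fixed thickening of finitely many products $\Gamma\times E$, where $\Gamma\subsetneq S$ and $E\subsetneq X$. Thus only the directions tangent to $E$ affect its $H^1$ to leading order, and these are controlled by generic semipositivity.

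The idea of exploiting birationality on a space of pairs of points is taken from Du and Ling, who use the difference morphism to $\Alb(S)$ to show that a diagonal divisor has nonpositive square (\cite[Lemma~4.1]{DL26}). They treat the contracted curves by normalized blow-ups of surface singularities. The estimate for jets replaces both steps in higher dimension, at the cost of the hypothesis on uniruled divisors. The use of the diagonal to compute Segre classes of singular varieties goes back to \cite{Joh78}.

The hypothesis is automatic for varieties without rational curves, for instance for Kobayashi hyperbolic or aspherical ones.

\begin{cor}\label{cor: hyperbolic}
Let $X$ be a smooth projective variety of dimension $n\geq2$ without rational curves. Suppose that $X$ maps birationally onto a subvariety of a smooth projective variety with nef cotangent bundle. Then $c_2(X)\cdot K_X^{n-2}\leq K_X^n$. If $n=3$, then $K_X^3\geq 24\chi(\omega_X)$.
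\end{cor}

\medskip

\noindent{\bf Notation and Conventions.} The base field is $\C$, and varieties are integral.
\begin{itemize}[leftmargin=*]
\item For a smooth projective variety $V$, we write $q(V)=h^0(V,\Omega_V)$, and $\vol(V)$ is the volume of $K_V$.
\item For a coherent sheaf $\me$, we set $\PP(\me)=\Proj\Sym\me$, with tautological class $\xi$.
\item If $\me$ has a finite locally free resolution, we set $\sigma(\me)=c_1(\me)^2-c_2(\me)$. For a vector bundle of rank $r$, this class is the push-forward of $\xi^{r+1}$. In particular, it is nonnegative on every surface when $\me$ is nef.
\item The constants implied by $O(\cdot)$ do not depend on the indices $j,k,l$.
\end{itemize}

\section{Preliminaries}\label{sec: pre}
Let $X$ be a projective variety of dimension $n$ with canonical singularities. Outside a closed subset of codimension at least $3$, it is analytically locally the product of a smooth variety with a surface having at most Du Val singularities (\cite[Corollary~1.14]{Rei80}). We fix an open subset $X_0$ of this kind, with complement of codimension at least $3$, and a projective resolution $\pi\colon Y\rightarrow X$ which is crepant over $X_0$. As usual, we define
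\[
c_2(X)\cdot N_1\cdots N_{n-2}=c_2(Y)\cdot \pi^*N_1\cdots \pi^*N_{n-2}.
\]
Then
\begin{equation}\label{eq: sigmaY}
(K_X^2-c_2(X))\cdot N_1\cdots N_{n-2}=\sigma(\Omega_Y)\cdot \pi^*N_1\cdots \pi^*N_{n-2}.
\end{equation}

For $n=3$, Reid's Riemann--Roch formula (\cite[Corollary~10.3]{Rei87}) reads
\[
24\chi(\mo_X)=-K_X\cdot c_2(X)+\sum_i\Bigl(r_i-\frac1{r_i}\Bigr),
\]
where the $r_i$ are the indices in the basket of singularities of $X$. Since $\chi(\omega_Y)=-\chi(\mo_X)$, it follows that
\begin{equation}\label{eq: RR}
24\chi(\omega_Y)\leq K_X\cdot c_2(X).
\end{equation}

We will use Miyaoka's generic semipositivity theorem and Bogomolov's restriction theorem in the following form.

\begin{thm}\label{thm: semipositive}
Let $E$ be a smooth projective variety of dimension $e\geq 2$, and let $L_1,\dots,L_{e-1}$ be nef and big divisors on $E$. Slopes are taken with respect to $L_1\cdots L_{e-1}$.
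\begin{enumerate}[label=\textup{(\roman*)}]
\item If $E$ is not uniruled, then all Harder--Narasimhan factors of $\Omega_E$ have nonnegative slope.
\item Let $\mf$ be a torsion-free semistable sheaf on $E$, with a fixed Jordan--H\"older filtration. Let $m$ be sufficiently large, and let $D\in|mL_1|$ be a smooth irreducible divisor on which the Jordan--H\"older factors restrict to torsion-free sheaves. Then $\mf|_D$ is semistable with respect to $L_2|_D\cdots L_{e-1}|_D$.
\end{enumerate}
\end{thm}
\begin{proof}
For (i), the divisor $K_E$ is pseudoeffective by \cite{BDPP13}, and \cite[Theorem~1.2]{CP19} applies. Part (ii) is \cite[Theorem~5.2 and Corollary~5.4]{Lan04}.
\end{proof}

The divisor $D$ in (ii) is not required to be general in its complete linear system. This will allow us to work with non-normal divisors on $X$.

\begin{lem}\label{lem: curve}
Let $\ma$ be a coherent sheaf on a smooth projective curve $C$. There is a constant $c$ such that, for every nef vector bundle $\mb$ on $C$ and every quotient $\mn$ of $\ma\otimes\mb$, one has $h^1(C,\mn)\leq c\,\rk\mn$.
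\end{lem}
\begin{proof}
Fix a point $x\in C$ and an effective divisor $D$ such that $\ma(D-K_C-x)$ is globally generated. Let $\mn'$ be $\mn$ modulo its torsion. Then $\mn'(D-K_C-x)$ is a quotient of a direct sum of copies of $\mb$, so it is nef. By Serre duality $H^1(C,\mn'(D))=0$. Hence $h^1(C,\mn)=h^1(C,\mn')\leq \deg D\cdot\rk\mn$.
\end{proof}

\section{The jets along a surface}\label{sec: jets}
Throughout this section $a\colon X\rightarrow M$ is as in Theorem~\ref{thm: segre}. Choose a smooth dense open subset $Z_0$ of $a(X)$ over which $a$ is an isomorphism, and put
\[
\Sigma=X\setminus a^{-1}(Z_0).
\]
By resolving the Gauss map of $a(X)$, we find a birational morphism $\rho\colon\hX\rightarrow X$ from a smooth projective variety such that
\[
\hO=\mathrm{Im}\bigl(\rho^*a^*\Omega_M\rightarrow\Omega_{\hX}\bigr)
\]
is locally free of rank $n$. It is nef, being a quotient of a nef bundle.

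We first choose the surface along which the jets will be taken.

\begin{lem}\label{lem: S}
Let $H_1,\dots,H_{n-2}$ be very ample divisors on $X$. There are positive integers $m_i$ and divisors $D_i\in|m_iH_i|$ such that $S=D_1\cap\dots\cap D_{n-2}$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $S$ is a normal irreducible surface, contained in $X_0$ and not contained in $\Sigma$. The preimages $\pi^{-1}(S)$ and $\rho^{-1}(S)$ are smooth irreducible surfaces mapping birationally onto $S$.
\item $S$ meets $\Sing X$, and each component of $\Sigma$ of codimension at least $2$, in a finite set.
\item Let $E$ be a divisorial component of $\Sigma$, with normalization $\nu\colon E^\nu\rightarrow E$. Then $S\cap\Sing E$ is finite, and $C=\nu^{-1}(S)$ is a smooth irreducible curve in the smooth locus of $E^\nu$. Moreover, $\Omega_{E^\nu}|_C$ is nef.
\end{enumerate}
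\end{lem}
\begin{proof}
For $n=2$ we have $S=X$, and (iii) says that $E^\nu$ has positive genus, which holds by assumption.

Let $n\geq 3$. We choose $m_1,D_1,m_2,D_2,\dots$ in this order, each $m_i$ large and each $D_i$ general. Everything except the nefness follows from Bertini's theorem and a dimension count.

For each $E$, take a resolution $\widetilde E\rightarrow E^\nu$ which is an isomorphism over the smooth locus. The pull-backs of the $H_i$ to $\widetilde E$ are nef and big, and $\widetilde E$ is not uniruled. By Theorem~\ref{thm: semipositive}~(i), the bundle $\Omega_{\widetilde E}$ has a filtration whose factors are torsion-free and semistable of nonnegative slope.

The system $|m_1H_1|$ pulls back to a base point free system on $\widetilde E$. Its general member is smooth and irreducible. The given filtration restricts to a filtration on it, and the finitely many Jordan--H\"older factors involved remain torsion-free. By Theorem~\ref{thm: semipositive}~(ii), for large $m_1$ the restricted factors are again semistable of nonnegative slope. After $n-2$ such steps, $\Omega_{\widetilde E}|_C=\Omega_{E^\nu}|_C$ is an iterated extension of semistable bundles of nonnegative degree, and so it is nef. There are finitely many $E$, so the choices can be made for all of them at once.
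\end{proof}

Fix such a surface $S$ and set
\[
s=(K_X^2-c_2(X))\cdot D_1\cdots D_{n-2},\qquad
\hat s=\sigma(\hO)\cdot\rho^*D_1\cdots\rho^*D_{n-2}.
\]
Our aim is to show that $s\geq\hat s$.

Let $W=S\times X$, a variety of dimension $n+2$. Let $\delta\colon S\rightarrow W$ be the graph of the inclusion, and $I\subset\mo_W$ the ideal of $\delta(S)$. Then $\mo_W/I^k$ is the sheaf of jets of order $k-1$ of $X$ along $S$. We estimate its Euler characteristic from above and from below.

\begin{prop}\label{prop: upper}
We have
\[
\chi(\mo_W/I^k)\leq \frac{s}{(n+2)!}\,k^{n+2}+O(k^{n+1}).
\]
\end{prop}
\begin{proof}
Put $\me=\Omega_X|_S=I/I^2$. The surjection $\Sym^j\me\rightarrow I^j/I^{j+1}$ is an isomorphism outside the finite set $S\cap\Sing X$. Therefore
\begin{equation}\label{eq: sym}
\chi(\mo_W/I^k)\leq\sum_{j<k}\chi(S,\Sym^j\me).
\end{equation}

Along $S$ the variety $X$ has only hypersurface singularities. Hence there is a locally free resolution $0\rightarrow\me_1\rightarrow\me_0\rightarrow\me\rightarrow0$. The fibres of $\PP(\me)\rightarrow S$ have dimension $n-1$, except for finitely many of dimension $n$. Thus $\PP(\me)$, the zero scheme of a section of $\me_1^\vee(1)$ on the Cohen--Macaulay variety $\PP(\me_0)$, has the expected dimension $n+1$. It follows that
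\[
\int_{\PP(\me)}\xi^{n+1}=\int_{\PP(\me_0)}\xi^{n+1}\,c_{\mathrm{top}}(\me_1^\vee(1))=\int_S\sigma(\me).
\]
For large $j$ we have $\chi(S,\Sym^j\me)=\chi(\PP(\me),\mo(j))$. By asymptotic Riemann--Roch and \eqref{eq: sym}, it remains to check that $\int_S\sigma(\me)=s$.

Put $\widetilde S=\pi^{-1}(S)$. By adjunction $\widetilde S\rightarrow S$ is crepant, so $S$ has Du Val singularities and $\chi(\mo_{\widetilde S})=\chi(\mo_S)$. The surface $S$ is a local complete intersection. Hence it satisfies Noether's formula $12\chi(\mo_S)=K_S^2+c_2(\Omega_S)$ (\cite[Corollary~18.3.1]{Ful98}), and $c_2(\Omega_S)$ and $c_2(\Omega_{\widetilde S})$ have the same degree. The conormal sequences of $S\subset X$ and $\widetilde S\subset Y$ now give
\[
\int_S\sigma(\Omega_X|_S)=\int_{\widetilde S}\sigma(\Omega_Y|_{\widetilde S}),
\]
and the right hand side is $s$ by \eqref{eq: sigmaY}.
\end{proof}

For the lower bound, let $\fm\subset I$ be the ideal of the fibre product $S\times_MX\subset W$. Let $\mv=a^*\Omega_M|_S$, a nef vector bundle on $S$. Since $\fm$ is the inverse image of the ideal of the diagonal of $M\times M$, the graded algebra
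\[
\mg=\bigoplus_{j\geq0}\fm^j/\fm^{j+1}
\]
is a quotient of $\mo_W\otimes_{\mo_S}\Sym\mv$. Denote by $\overline\mg$ and $\mt$ the image and the kernel of the natural homomorphism $\mg\rightarrow\bigoplus_j I^j/I^{j+1}$. Explicitly,
\[
\overline\mg_j=\frac{\fm^j}{\fm^j\cap I^{j+1}},\qquad
\mt_j=\frac{\fm^j\cap I^{j+1}}{\fm^{j+1}}.
\]
As a graded ideal of $\mg$, the module $\mt$ is finitely generated.

The birationality of $a$ is used at this point. Suppose that $a(x)=a(y)$ and that one of $x,y$ is not in $\Sigma$. Then $x=y$, and $a$ is an embedding near $x$. Hence $\fm=I$ outside $(S\cap\Sigma)\times\Sigma$, and $\mt$ is supported on this closed set.

\begin{lem}\label{lem: torsion}
We have
\[
\sum_{j<k}h^1(W,\mt_j/I^k\mt_j)=O(k^{n+1}).
\]
\end{lem}
\begin{proof}
For a graded subquotient $\mf$ of the $\mg$-module $\mt$, put
\[
b(\mf,k)=\sum_{j<k}h^1(W,\mf_j/I^k\mf_j).
\]
The sheaves in this sum are supported on $\delta(S\cap\Sigma)$, which has dimension at most $1$. On such sheaves $H^1$ is right exact. So an exact sequence $0\rightarrow\mf'\rightarrow\mf\rightarrow\mf''\rightarrow0$ gives
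\[
b(\mf,k)\leq b(\mf',k)+b(\mf'',k).
\]

\emph{Step 1. Reduction to a reduced support.} Being finitely generated, $\mt$ is annihilated by a product of powers of the ideals of the irreducible components of $(S\cap\Sigma)\times\Sigma$. Multiplying successively by these ideals, we obtain a finite filtration of $\mt$. It is thus enough to bound $b(\mf,k)$ for a subquotient $\mf$ which is a module on a variety $\Gamma\times E$, where $\Gamma$ is a component of $S\cap\Sigma$ and $E$ is a component of $\Sigma$.

The sheaves $\mf_j/I^k\mf_j$ are then supported on $\delta(\Gamma\cap E)$. If this set is finite, then $b(\mf,k)=0$. Otherwise Lemma~\ref{lem: S} shows that $E$ is a divisor and $\Gamma=S\cap E$. We assume this from now on.

\emph{Step 2. The length at the generic point.} Let $\eta$ be the generic point of $\delta(\Gamma)$. We claim that
\begin{equation}\label{eq: length}
\sum_{j<k}\length\,(\mf_j/I^k\mf_j)_\eta=O(k^{n+1}).
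\end{equation}
The local ring $R=\mo_{W,\eta}$ has dimension $n+1$, and so does its associated graded ring $G=\mg_\eta$. Put $F=\mf_\eta$ and $\fq=IG+G_{>0}$. The $G$-module $F$ is finitely generated and is annihilated by the ideal of $\Gamma\times E$. This ideal and $I$ together generate the maximal ideal of $R$, so $F/\fq F$ has finite length. By the theorem of Hilbert and Samuel,
\[
\length(F/\fq^{2k}F)=O(k^{n+1}).
\]
For $j<k$, the part of degree $j$ of $\fq^{2k}F$ is contained in $I^{2k-j}F_j\subset I^kF_j$. This proves \eqref{eq: length}.

\emph{Step 3. Passing to the normalization.} Let $C\subset E^\nu$ be as in Lemma~\ref{lem: S}~(iii). The finite morphism $\mu\colon C\times E^\nu\rightarrow\Gamma\times E$ is an isomorphism over a neighborhood of $\eta$. Define a graded module $\mf^\nu$ on $C\times E^\nu$ by
\[
\mu_*\mf^\nu=\mathcal{H}om_{\Gamma\times E}(\mu_*\mo_{C\times E^\nu},\mf).
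\]
It is finitely generated over $\mo_{C\times E^\nu}\otimes\Sym\mv$. Evaluation at $1$ gives a homomorphism $\mu_*\mf^\nu\rightarrow\mf$ which is an isomorphism at $\eta$.

Let $J$ be the ideal of the graph of the inclusion $C\rightarrow E^\nu$. It contains the inverse image of $I$ and agrees with it over $\eta$. We obtain homomorphisms
\[
\mf_j/I^k\mf_j\longleftarrow \mu_*\mf^\nu_j/I^k\mu_*\mf^\nu_j\longrightarrow\mu_*(\mf^\nu_j/J^k\mf^\nu_j).
\]
The three sheaves are supported on the irreducible curve $\delta(\Gamma)$, and both arrows are isomorphisms at $\eta$. The left arrow has cokernel of finite length, so it is surjective on $H^1$. The right arrow is surjective with kernel of finite length, so it is bijective on $H^1$. Consequently
\begin{equation}\label{eq: graded}
b(\mf,k)\leq\sum_{j<k}\ \sum_{l<k}h^1(C,\mn_{j,l}),\qquad
\mn_{j,l}=J^l\mf^\nu_j/J^{l+1}\mf^\nu_j .
\end{equation}

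\emph{Step 4. Using nefness.} We have $J/J^2=\Omega_{E^\nu}|_C$. Suppose that $\mf^\nu$ is generated in degrees at most $j_0$, and write $\mv_C$ for the pull-back of $\mv$ to $C$. Then $\mn_{j,l}$ is a quotient of $\ma\otimes\mb_{j,l}$, where
\[
\ma=\bigoplus_{0\leq i\leq j_0}\mn_{i,0},\qquad
\mb_{j,l}=\bigoplus_{0\leq i\leq \min(j_0,j)}\Sym^{j-i}\mv_C\otimes\Sym^l(\Omega_{E^\nu}|_C).
\]
The sheaf $\ma$ is independent of $j$ and $l$, and $\mb_{j,l}$ is nef by Lemma~\ref{lem: S}~(iii). By Lemma~\ref{lem: curve}, there is a constant $c$ with $h^1(C,\mn_{j,l})\leq c\,\rk\mn_{j,l}$ for all $j$ and $l$. The sum of these ranks over $j,l<k$ is the left hand side of \eqref{eq: length}. The lemma now follows from \eqref{eq: graded}.
\end{proof}

\begin{prop}\label{prop: lower}
We have
\[
\chi(\mo_W/I^k)\geq \frac{\hat s}{(n+2)!}\,k^{n+2}-O(k^{n+1}).
\]
\end{prop}
\begin{proof}
Since $\fm^k\subset I^k$, the images of the powers of $\fm$ give a finite filtration of $\mo_W/I^k$. For $0\leq j<k$, its $j$-th graded piece fits into an exact sequence
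\[
0\rightarrow\mk_{j,k}\rightarrow\frac{\fm^j+I^k}{\fm^{j+1}+I^k}\rightarrow\overline\mg_j\rightarrow0,
\qquad
\mk_{j,k}=\frac{\fm^j\cap I^{j+1}}{\fm^{j+1}+(\fm^j\cap I^k)}.
\]
The sheaf $\mk_{j,k}$ is a quotient of $\mt_j/I^k\mt_j$, whose support has dimension at most $1$. Hence
\[
\chi(\mk_{j,k})\geq-h^1(W,\mk_{j,k})\geq-h^1(W,\mt_j/I^k\mt_j).
\]
By Lemma~\ref{lem: torsion} we get
\begin{equation}\label{eq: Gbar}
\chi(\mo_W/I^k)\geq\sum_{j<k}\chi(S,\overline\mg_j)-O(k^{n+1}).
\end{equation}

The algebra $\overline\mg$ is annihilated by $I$, so it is a quotient of $\Sym\mv$, and $P=\Proj\overline\mg$ is a closed subscheme of $\PP(\mv)$. It is also a closed subscheme of $\Proj\mg$, the exceptional divisor of the blow-up of $W$ along $\fm$. Thus $\dim P\leq n+1$.

Over $S\setminus\Sigma$ the scheme $P$ coincides with $\PP(\Omega_X|_S)$. The closure $P_0$ of this open part is a component of $P$ of dimension $n+1$. It is the birational image of $\PP(\hO|_{\rho^{-1}(S)})$, so $\int_{P_0}\xi^{n+1}=\hat s$. As $\xi$ is nef on $\PP(\mv)$, we infer that $\int_P\xi^{n+1}\geq\hat s$. For large $j$ this gives
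\[
\chi(S,\overline\mg_j)=\chi(P,\mo(j))\geq\frac{\hat s}{(n+1)!}\,j^{n+1}-O(j^n).
\]
Substituting into \eqref{eq: Gbar} finishes the proof.
\end{proof}

\section{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm: segre}]
Comparing the leading terms in Propositions~\ref{prop: upper} and \ref{prop: lower}, we find that $s\geq\hat s$. After division by $m_1\cdots m_{n-2}$, this is the inequality
\begin{equation}\label{eq: refined}
(K_X^2-c_2(X))\cdot N_1\cdots N_{n-2}\geq\sigma(\hO)\cdot\rho^*N_1\cdots\rho^*N_{n-2}
\end{equation}
for very ample divisors $N_i=H_i$. By homogeneity and continuity it holds for all nef $N_i$. The right hand side is nonnegative because $\hO$ is nef.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $X$ be the canonical model of $V$, and put $A=\Alb(V)$ and $q=q(V)$. Canonical singularities are rational, so the Albanese map descends to a morphism $a\colon X\rightarrow A$, birational onto its image $Z$. Since $Z$ is of general type, we have $q\geq4$. By \eqref{eq: RR}, and by \eqref{eq: refined} with $N_1=K_X$,
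\[
\vol(V)-24\chi(\omega_V)\geq(K_X^2-c_2(X))\cdot K_X\geq\sigma(\hO)\cdot\rho^*K_X.
\]
It remains to show that the last number is at least $q-4$.

The bundle $\hO$ is generated by the $q$-dimensional space $U=H^0(A,\Omega_A)$. Its determinant $L$ is generated by the image of $\bigwedge^3U$, which consists of holomorphic three-forms on $\hX$. The divisor of every nonzero holomorphic three-form dominates $K_{\hX}-\rho^*K_X$. Hence $\rho^*K_X-L$ is represented by an effective $\mathbb{Q}$-divisor, and
\[
\sigma(\hO)\cdot\rho^*K_X\geq\sigma(\hO)\cdot B,
\]
where $B$ is a general member of the subsystem of $|L|$ given by $\bigwedge^3U$. The Gauss map of $Z$ is generically finite, because $Z$ is of general type (\cite[\S4]{GH79}). So $B$ is a smooth irreducible surface on which the Gauss map is generically finite.

We claim that $U\rightarrow H^0(B,\hO|_B)$ is injective. Suppose that a nonzero $u\in U$ lies in the kernel. Then all the sections $u\wedge u'\wedge u''$ of $L$, for $u',u''\in U$, vanish on $B\in|L|$, so they are proportional. The form $u$ does not vanish identically on $Z$, as $A$ is the Albanese variety. At a general point $z\in Z$, these sections are the Pl\"ucker coordinates of the plane $T_zZ\cap\ker u$ in the vector space $\ker u$. This plane is therefore independent of $z$. Then $Z$ has a positive dimensional stabilizer in $A$, which is impossible for a variety of general type. The claim follows.

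By the claim, the image $T$ of the morphism $\psi\colon\PP(\hO|_B)\rightarrow\PP(U)=\PP^{q-1}$ is nondegenerate. It is the union of a two-dimensional family of distinct planes, so it has dimension $3$ or $4$. If $\dim T=4$, then
\[
\sigma(\hO)\cdot B=\deg\psi\cdot\deg T\geq\operatorname{codim}T+1=q-4.
\]
If $\dim T=3$, then infinitely many of the planes pass through a general point of $T$, and they all lie in the projective tangent space at that point. So $T$ is a linear $\PP^3$ and $q=4$. In this case we only need $\sigma(\hO)\cdot B\geq0$, which holds by nefness.
\end{proof}

\begin{rmk}
The numbers $\vol(V)$, $\chi(\omega_V)$ and $q(V)$ are constant in smooth projective families. So the inequality of Theorem~\ref{thm: main} holds for every member of a connected family of this kind as soon as one member satisfies the hypotheses.
\end{rmk}

\begin{proof}[Proof of Corollary~\ref{cor: hyperbolic}]
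Since $X$ has no rational curves, it has no uniruled divisors, and $K_X$ is nef by Mori's theorem. The first assertion is Theorem~\ref{thm: segre} with $N_i=K_X$. The second then follows from \eqref{eq: RR}.
\end{proof}

\begin{rmk}\label{rmk: limits}
Theorem~\ref{thm: segre} fails without birationality: a double cover of an abelian variety branched along a smooth ample divisor has $c_2=2K^2$. It also fails if the hypothesis on uniruled divisors is simply omitted, since an abelian surface blown up at a point has $K^2-c_2=-2$.

That hypothesis is used only for the nefness of $\Omega_{E^\nu}|_C$ in Step~4 of Lemma~\ref{lem: torsion}. For surfaces and the Albanese map, it can be replaced by the nefness of $K_X$, by the theorem of Du and Ling (\cite{DL26}). We do not know whether the same replacement is possible for threefolds; it would give $\vol(V)\geq24\chi(\omega_V)$ whenever the Albanese map is birational onto its image. For $n\geq4$ the Euler characteristic $\chi(\omega_V)$ involves Chern numbers which Theorem~\ref{thm: segre} does not control.
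\end{rmk}

\end{document}
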